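\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=0.75in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{remark}[equation]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Noise-Induced Stabilization of Flows in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

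\begin{document}

\begin{abstract}
We study when elliptic noise stabilizes an ODE on $\R^d$ with a superlinear homogeneous leading term. The flow which this term induces on the sphere is assumed to satisfy Axiom A and strong transversality, and it may be chaotic. Outside of one borderline case, we obtain a necessary and sufficient condition for stabilization. We also determine exactly which moments of the stationary measure are finite, in terms of entropy and Lyapunov exponents. The theorem of Herzog and Mattingly on complex polynomials is a special case. For their equation, we further find the exact asymptotics of the invariant density.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{HM1,HM2}, Herzog and Mattingly considered the complex-valued equation
\begin{equation}\label{eqn:planar}
dz_t=[z_t^{n+1}+F(z_t,\bar z_t)]\,dt+\sigma\,dB_t,
\end{equation}
in which $n\ge1$ is an integer, $F$ is a polynomial of degree at most $n$, and $B_t$ is a complex Brownian motion. (Any non-zero leading coefficient can be scaled to $1$.) Although the leading term sends some trajectories to infinity in finite time, they proved that for every $\sigma>0$ the process is non-explosive and has a unique stationary measure, whose moment of order $\beta$ is finite exactly when $\beta<2n$. They also bounded its density from below by $c|z|^{-2n-2}$ at infinity. Among the directions left open in \cite{HM2} are general homogeneous leading terms, state-dependent noise, and higher dimensions, where the deterministic motion can be chaotic.

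Here we treat these three extensions together. A homogeneous vector field on $\R^d$ induces a flow of directions on the unit sphere. Under a standard hyperbolicity assumption on that flow, we show that noise stabilizes the system if every attractor points inward on average, and that it fails to do so if some attractor points outward on average. In the stable case, $2n$ is replaced by $n+\gamma_*$, where $\gamma_*$ is the first positive zero of a topological pressure. For \eqref{eqn:planar} itself, we prove the upper bound on the density which matches the lower bound of \cite{HM2}, and we show that $|z|^{2n+2}$ times the density converges in each of $n$ sectors.

Earlier results of this kind \cite{AKM,BHW,BD,GHW,Sch} concern particular families in the plane, and \cite{Chen} concerns a coupled system in $\C^2$. Two of them are especially close to ours. Birrell, Herzog and Wehr \cite{BHW} located the transition from ergodicity to explosion in a quadratic family. Gaw\c{e}dzki, Herzog and Wehr \cite{GHW} found the asymptotics of the density for the drift $-z-z^2$ by lifting to a linear equation, a device special to $n=1$. For deterministic homogeneous fields, the classification of attractors on the sphere by their mean radial rate appears in the work of Drivas, Mailybaev and Raibekas \cite{DM,DMR}. The description of a tail exponent as the zero of a convex growth rate goes back at least to Kesten \cite{Kes}.

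One might expect the general problem to be out of reach, since already in \cite{HM2} the lower-order terms force a Lyapunov function to resolve a nested family of boundary layers. We avoid the layers by never locating the explosive trajectories. The noise is used only to give the process a density. We then show that the set of initial points which travel far has small \emph{volume}, and that this remains true under arbitrary $C^1$-small, time-dependent perturbations. At infinity, the lower-order terms and the noise are both perturbations of this type. Near a single hyperbolic set, our estimates adapt the volume lemma of Bowen and Ruelle \cite{BR} (see also \cite{You}). The passage from one such set to the next uses the idea of Palis's inclination lemma \cite{Pal} and an induction familiar from structural stability \cite{Rob}. The time change, and the use of an adjoint diffusion to bound the density from below, are taken from \cite{HM1,HM2}.

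Section~\ref{sec:prelim} fixes the setting and states the results. In Section~\ref{sec:flow}, we collect what is needed about the dynamics at infinity. The volume bound, which is entirely deterministic, is proved in Section~\ref{sec:volume}, and in Section~\ref{sec:moments} we deduce stability from it. Section~\ref{sec:opt} gives one lower bound which yields both the divergence of the critical moment and the explosion criterion. We return to \eqref{eqn:planar} in Section~\ref{sec:density}, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Fix $d\ge2$ and a real number $n>0$. We study the It\^o equation
\begin{equation}\label{eqn:sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t
\end{equation}
on $\R^d$, where $b$ and the matrix $\sigma$ are smooth and $B_t$ is a standard Brownian motion of any finite dimension. Its generator is denoted by $\mathscr L$. Positive constants $c,C$ may change from line to line.

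\begin{assumption}\label{ass:coef}
There are $\alpha\in(0,1]$ and a smooth vector field $b_0$ on $\R^d\setminus\{0\}$, with $b_0(rx)=r^{n+1}b_0(x)$ for $r>0$, such that for $j\ge0$ and $|x|\ge1$
\[
|D^j(b-b_0)(x)|\le C_j|x|^{n+1-\alpha-j},\qquad |D^j\sigma(x)|\le C_j|x|^{\frac n2+1-\alpha-j}.
\]
Moreover, $\sigma\sigma^T(x)\ge c(1+|x|)^{-M}I$ on $\R^d$ for some $c,M>0$.
\end{assumption}

On the unit sphere $\Sp$, split $b_0$ into its radial and tangential parts:
\[
f(\theta)=\theta\cdot b_0(\theta),\qquad g(\theta)=b_0(\theta)-f(\theta)\theta .
\]
Let $\phi_t$ be the flow of $g$. By a \emph{basic set} we mean either a hyperbolic equilibrium, or a compact, locally maximal, transitive hyperbolic set without equilibria in which periodic orbits are dense.

\begin{assumption}\label{ass:hyp}
The chain recurrent set of $\phi_t$ is a finite disjoint union of basic sets $\Lambda_i$, and the stable and unstable manifolds of any two orbits in these sets meet transversally.
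\end{assumption}

This is Axiom A with strong transversality, the classical condition for structural stability \cite{Rob}. It holds for all Morse--Smale flows, and hence for an open dense set of smooth $b_0$ when $d=2,3$ \cite{Pei}. When $d\ge4$, the basic sets may be chaotic. Nothing is assumed about $f$.

For an ergodic invariant probability measure $\nu$ of $\phi_t$, let $h(\nu)$ be its entropy, let $\Sigma^+(\nu)$ be the sum of its positive Lyapunov exponents with multiplicity, and write $\nu(f)=\int f\,d\nu$. Each attractor $\Lambda_i$ carries a unique SRB measure $\nu_i$, characterized by $h(\nu_i)=\Sigma^+(\nu_i)$. With $\inf\emptyset=\infty$, define
\begin{equation}\label{eqn:exponents}
\lambda_*=\max_{\Lambda_i\text{ an attractor}}\nu_i(f),\qquad
\gamma_*=\inf\Big\{\frac{\Sigma^+(\nu)-h(\nu)}{\nu(f)}\,:\,\nu\text{ ergodic},\ \nu(f)>0\Big\}.
\end{equation}
Both numbers depend on $b_0$ alone. Our main result is as follows.

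\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:coef} and \ref{ass:hyp} hold.
\begin{enumerate}[(a)]
\item If $\lambda_*<0$, then $\gamma_*>0$, and $X_t$ is non-explosive and has a unique stationary probability measure $\mu$. This measure has a smooth, strictly positive density $\rho$, and
\[
\int_{\R^d}(1+|x|)^\beta\,d\mu(x)<\infty\quad\text{if and only if}\quad\beta<n+\gamma_*.
\]
In addition, $\sup_x\|\PP_x[X_t\in\cdot\,]-\mu\|_{TV}\le Ce^{-ct}$ for all $t\ge0$.
\item If $\lambda_*>0$, then $X_t$ explodes with positive probability from every initial point.
\end{enumerate}
\end{theorem}

To read \eqref{eqn:exponents}, note that following $\nu$-typical orbits for a time $t$ has probability about $e^{-t(\Sigma^+(\nu)-h(\nu))}$ and multiplies the radius by $e^{t\nu(f)}$. The cheapest way of reaching radius $R$ therefore has probability about $R^{-\gamma_*}$. The original process then stays at that radius for a time of order $R^{-n}$.

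\begin{remark}\label{rem:plane}
Let $d=2$, and regard $g$ as a function of the angle. Assumption~\ref{ass:hyp} says that its zeros are simple. If it has zeros, then $\lambda_*$ is the largest value of $f$ at a zero with $g'<0$, and when $\lambda_*<0$,
\[
\gamma_*=\inf\{g'(\theta)/f(\theta)\,:\,g(\theta)=0,\ f(\theta)>0\}.
\]
For $b_0=\pm z^{n+1}$ we have $(f,g)=\pm(\cos n\theta,\sin n\theta)$, so $\lambda_*=-1$ and $\gamma_*=n$. This is the main theorem of \cite{HM2}. For $b_0=z^k\bar z^j$ with $k+j\ge2$, the critical moment is $2k-2$ if $k>j+1$, and there is explosion if $k<j+1$. For the family $b_0=(-\alpha_1x^2+y^2,-\alpha_2xy)$, $\alpha_1,\alpha_2>0$, of \cite{BHW} with elliptic noise, we recover the transition at $\alpha_1=\alpha_2$ and find that the critical moment on the stable side is $\alpha_2/\alpha_1$.
\end{remark}

\begin{remark}\label{rem:sharp}
When $\lambda_*=0$, the leading term does not decide the question. With additive isotropic noise, the drift $i|z|^4z+|z|^2z$ is explosive and $i|z|^4z-|z|^2z$ is not, as the equation for $|z_t|$ shows. Nor can one allow $\alpha=0$ in the bound on $\sigma$. If $f\equiv-1$, and if $b=b_0$ and $\sigma=s|x|^{n/2+1}I$ for $|x|\ge1$, then in that region $\log|X_t|$ is a time-changed Brownian motion with drift $s^2(d-2)/2-1$. This gives explosion for $d\ge3$ and $s$ large.
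\end{remark}

For the original equation we can say more.

\begin{theorem}\label{thm:density}
Let $\rho$ be the invariant density of \eqref{eqn:planar} with $\sigma>0$. Then
\[
c\le(1+|z|)^{2n+2}\rho(z)\le C\qquad\text{for all }z\in\C.
\]
Moreover, there are $\ell_0,\dots,\ell_{n-1}>0$ such that
\[
\lim_{r\to\infty}r^{2n+2}\rho(re^{i\theta})=\ell_k\quad\text{locally uniformly in }\ \big|\theta-\tfrac{2\pi k}{n}\big|<\tfrac\pi n .
\]
Consequently, $R^{2n}\mu(|z|>R)\to\pi n^{-2}(\ell_0+\dots+\ell_{n-1})$ as $R\to\infty$.
\end{theorem}

We use the following standard facts about a non-explosive diffusion with smooth, locally elliptic coefficients. Its transition densities are smooth and strictly positive. If the mean hitting time of some ball is locally bounded, then it has a unique stationary probability measure. That measure has a smooth positive density, attracts every initial law, and satisfies the ergodic theorem \cite[Chapter 4]{Kha}.

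\section{The asymptotic flow and its invariant splittings}\label{sec:flow}

\subsection{The time change}
Fix a smooth function $w>0$ with $w(x)=|x|$ for $|x|\ge1$, and let $Y_t$ solve
\begin{equation}\label{eqn:Y}
dY_t=\tilde b(Y_t)\,dt+\tilde\sigma(Y_t)\,dB_t,\qquad\tilde b=w^{-n}b,\quad\tilde\sigma=w^{-n/2}\sigma .
\end{equation}
All derivatives of these coefficients are bounded, so \eqref{eqn:Y} generates a stochastic flow of diffeomorphisms of $\R^d$ \cite{Kun}. In law, $X$ is the process $Y$ read on the clock $\int_0^tw(Y_s)^{-n}ds$. In particular, the lifetime of $X$ is
\begin{equation}\label{eqn:life}
\int_0^\infty w(Y_s)^{-n}\,ds .
\end{equation}
At infinity, $Y$ will be compared with the flow of $|y|^{-n}b_0(y)$, which is
\[
\Phi_t(r\theta)=r\exp\Big(\int_0^tf(\phi_s\theta)\,ds\Big)\phi_t\theta .
\]

\subsection{The dynamics on the sphere}
Let $E^u$ and $E^s$ be the strong unstable and stable bundles over $\Lambda_i$, and let $u_i=\dim E^u$. The function $J=\frac{d}{dt}\big|_{t=0}\log|\det(D\phi_t|_{E^u})|$ is H\"older continuous on $\Lambda_i$, and $\Sigma^+(\nu)=\nu(J)$. Define the pressure
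\[
\cP_i(\gamma)=\sup_\nu\{h(\nu)+\nu(\gamma f-J)\},
\]
where $\nu$ runs over the invariant probability measures on $\Lambda_i$. We rely on two groups of classical results; see \cite{FH} for the first and \cite{BR,Fra,FH} for the second. For an equilibrium or a single periodic orbit, the second is immediate.

\smallskip
\noindent\textbf{(F1)} Each $\theta\in\Sp$ lies in $W^u(\Lambda_i)\cap W^s(\Lambda_j)$ for exactly one pair $(i,j)$, and the basic sets can be numbered so that $j<i$ unless $\theta\in\Lambda_i$. There is $\xi\in\Lambda_j$ with $|\phi_t\theta-\phi_t\xi|\to0$ as $t\to\infty$. The tangent space $E^u(\theta)$ to the strong unstable manifold has dimension $u_i$. It consists of the vectors with $D\phi_{-t}v\to0$, and this convergence is exponential. The tangent space $E^{cs}(\theta)$ to the weak stable manifold has dimension $d-1-u_j$. It is spanned by $g(\theta)$ and by vectors for which $D\phi_tv\to0$ exponentially. Transversality means that $E^u(\theta)+E^{cs}(\theta)=T_\theta\Sp$.

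\smallskip
\noindent\textbf{(F2)} The supremum $\cP_i(\gamma)$ is attained at a unique measure $\nu_{i,\gamma}$, which is ergodic. The function $\cP_i$ is convex and differentiable, with $\cP_i'(\gamma)=\nu_{i,\gamma}(f)$. One has $\cP_i(0)\le0$, with equality exactly when $\Lambda_i$ is an attractor, and then $\nu_{i,0}=\nu_i$. For small $\delta>0$, all $\xi\in\Lambda_i$ and all $t\ge0$,
\begin{equation}\label{eqn:gibbs}
\nu_{i,\gamma}\Big\{\xi':\sup_{0\le s\le t}|\phi_s\xi'-\phi_s\xi|\le\delta\Big\}\le C_\delta\exp\Big(\int_0^t(\gamma f-J)(\phi_s\xi)\,ds-t\cP_i(\gamma)\Big).
\end{equation}
Finally, for $t>0$, the number $t\cP_i(\gamma)$ is the topological pressure, defined by separated sets, of the map $\phi_t|_{\Lambda_i}$ with potential $\int_0^t(\gamma f-J)\circ\phi_s\,ds$.

\begin{lemma}\label{lem:pressure}
Suppose $\lambda_*<0$. Then $\gamma_*>0$ and every $\cP_i$ is negative on $(0,\gamma_*)$. If $\gamma_*<\infty$, then $\cP_i(\gamma_*)=0$ and $\nu_{i,\gamma_*}(f)>0$ for some $i$.
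\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:pressure}]
By (F2), each $\cP_i(\gamma)$ is negative for small $\gamma>0$. Let $\gamma_0\in(0,\infty]$ be the first positive zero of $\max_i\cP_i$. Every ergodic measure lives on some $\Lambda_i$, so each ratio in \eqref{eqn:exponents} exceeds each $\gamma\in(0,\gamma_0)$. Thus $\gamma_0\le\gamma_*$. If $\gamma_0<\infty$ and $\cP_i(\gamma_0)=0$, convexity gives $\nu_{i,\gamma_0}(f)>0$, and the ratio for this measure equals $\gamma_0$.
\end{proof}

\subsection{The linearized flow}
The matrices $A_t(\theta)=D\Phi_t(\theta)/|\Phi_t(\theta)|$ form a cocycle over $\phi_t$. For $\kappa\in\R$ and $v\in T_\theta\Sp$,
\begin{equation}\label{eqn:cocycle}
A_t(\theta)(\kappa\theta+v)=\Big(\kappa+\int_0^tD(f\circ\phi_s)(\theta)v\,ds\Big)\phi_t\theta+D\phi_t(\theta)v .
\end{equation}
Introduce the invariant families of subspaces
\[
\cU(\theta)=\{v\in\R^d:A_{-t}(\theta)v\to0\text{ as }t\to\infty\},\qquad\cN(\theta)=\R\theta\oplus E^{cs}(\theta).
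\]
By \eqref{eqn:cocycle}, $\cU(\theta)$ is the graph over $E^u(\theta)$ given by $\kappa=\int_{-\infty}^0D(f\circ\phi_s)v\,ds$. Also, $A_t(\theta)$ stays bounded on $\cN(\theta)$ for $t\ge0$, since for $v=g(\theta)$ the integral in \eqref{eqn:cocycle} is $f(\phi_t\theta)-f(\theta)$. By (F1),
\begin{equation}\label{eqn:transv}
\cU(\theta)+\cN(\theta)=\R^d\qquad\text{for all }\theta\in\Sp .
\end{equation}
At points $\xi$ of a basic set, this sum is direct and continuous in $\xi$, the bound on $\cN$ is uniform, and $\cU$ is uniformly expanded. Let $\pi_\xi$ be the projection onto $\cU(\xi)$ along $\cN(\xi)$. Note that $\pi_\xi\xi=0$, and define the cone
\[
\cK(\xi)=\{v:|v-\pi_\xi v|\le|\pi_\xi v|\}.
\]

We now fix a large time step $t_0$ and write $\phi,\Phi,A$ for $\phi_{t_0},\Phi_{t_0},A_{t_0}$. It is chosen so that, for some $C_0\ge1$ and over every basic set,
\begin{equation}\label{eqn:t0}
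\|A|_{\cN}\|\le C_0,\qquad\|(A|_{\cU})^{-1}\|\le\tfrac1{4C_0},\qquad\|D\phi|_{E^s}\|\le\tfrac14,\qquad\|(D\phi|_{E^u})^{-1}\|\le\tfrac14 .
\end{equation}

\begin{lemma}\label{lem:cone}
Let $\xi,\xi'\in\Lambda_i$ and $v\in\cK(\xi)$, and suppose $|\xi'-\phi\xi|\le\delta$ and $|v'-A(\xi)v|\le\delta|v|$. If $\delta$ is small, then $v'\in\cK(\xi')$ and $|\pi_{\xi'}v'|\ge2|\pi_\xi v|$. Moreover, the map $L=\pi_{\xi'}A(\xi):\cU(\xi)\to\cU(\xi')$ satisfies, uniformly as $\delta\to0$,
\[
|L^{-1}\pi_{\xi'}v'|\ge(1-o(1))|\pi_\xi v|,\qquad|\det L|=(1+o(1))\,|\det(A(\xi)|_{\cU})| .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
We have $|v|\le2|\pi_\xi v|$, $\pi_{\xi'}=\pi_{\phi\xi}+o(1)$ and $\pi_{\phi\xi}A(\xi)=A(\xi)\pi_\xi$. Hence, up to errors $o(1)|\pi_\xi v|$, both $\pi_{\xi'}v'$ and $L\pi_\xi v$ equal $A(\xi)\pi_\xi v$, while $v'-\pi_{\xi'}v'$ equals $A(\xi)(v-\pi_\xi v)$. The claims now follow from \eqref{eqn:t0}.
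\end{proof}

\section{The propagation of volume bounds}\label{sec:volume}

Throughout this section, $\gamma>0$ and $a>0$ are fixed numbers with $t_0\cP_i(\gamma)<-4a$ for all $i$.

\begin{definition}
An $\epsilon$-\textsc{sequence} is a sequence $\FF=(F_0,F_1,\dots)$ of $C^1$ maps of $\R^d\setminus\{0\}$ into itself such that $|F_k(x)-\Phi(x)|\le\epsilon|x|$ and $\|DF_k(x)-D\Phi(x)\|\le\epsilon$ for all $k$ and $x$. We write $x_k=F_{k-1}\circ\dots\circ F_0(x)$, $\hat x_k=x_k/|x_k|$ and
\[
G_\FF(x)=\sum_{k\ge0}e^{ak}|x_k|^\gamma .
\]
\end{definition}

Since $\Phi$ is homogeneous of degree one, $\FF^{T,r}=(r^{-1}F_{T+k}(r\,\cdot))_{k\ge0}$ is again an $\epsilon$-sequence for all $T\ge0$ and $r>0$. Moreover,
\begin{equation}\label{eqn:shift}
G_\FF(x)=\sum_{k<T}e^{ak}|x_k|^\gamma+e^{aT}r^\gamma\,G_{\FF^{T,r}}(x_T/r).
\end{equation}
The goal of the section is the following bound.

\begin{proposition}\label{prop:volume}
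There are $\eta,C>0$ such that $\int_{1\le|x|\le2}G_\FF(x)\,dx\le C$ for every $\eta$-sequence $\FF$.
\end{proposition}

In general $G_\FF$ is infinite at some points, and it becomes finite only after averaging over unstable directions. The number of these directions changes from one basic set to the next, so we integrate over sets of every dimension. Let $\cH^k$ denote Hausdorff measure, with $\cH^0$ the counting measure.

\begin{definition}
A Borel set $D$ is $\epsilon$-\textsc{flat along} a subspace $E\subset\R^d$ if $\operatorname{dist}(x-y,E)\le\epsilon|x-y|$ for all $x,y\in D$. A pair $(\theta,E)$ with $\theta\in\Sp$ is \textsc{good} if, for some $\epsilon\in(0,\frac12]$,
\[
\int_DG_\FF\,d\cH^{\dim E}\le1/\epsilon
\]
for every $\epsilon$-sequence $\FF$ and every $D\subset B(\theta,\epsilon)$ which is $\epsilon$-flat along $E$.
\end{definition}

The next three lemmas move goodness along orbits, onto stable manifolds, and into basic sets.

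\begin{lemma}\label{lem:elem}
\emph{(i)} Among pairs with $\dim E$ fixed, the good ones form an open set.
\emph{(ii)} If $E'\subset E$ and $(\theta,E')$ is good, so is $(\theta,E)$.
\emph{(iii)} If $(\phi\theta,A(\theta)E)$ is good, so is $(\theta,E)$.
\end{lemma}

\begin{lemma}\label{lem:stable}
Suppose $(\xi,\cU(\xi))$ is good for all $\xi\in\Lambda_j$. If $\theta\in W^s(\Lambda_j)$ and $E+\cN(\theta)=\R^d$, then $(\theta,E)$ is good.
\end{lemma}

\begin{lemma}\label{lem:basic}
Suppose $(\theta,\cU(\theta))$ is good for all $\theta\in W^u(\Lambda_i)\setminus\Lambda_i$. Then $(\xi,\cU(\xi))$ is good for all $\xi\in\Lambda_i$.
\end{lemma}

We first deduce the proposition and then prove the lemmas in turn.

\begin{proof}[Proof of Proposition \ref{prop:volume}]
We show by induction on $i$ that $(\xi,\cU(\xi))$ is good for $\xi\in\Lambda_i$. By (F1), any $\theta\in W^u(\Lambda_i)\setminus\Lambda_i$ lies in some $W^s(\Lambda_j)$ with $j<i$; for $i=1$ there is no such $\theta$. By \eqref{eqn:transv} and Lemma~\ref{lem:stable}, the pair $(\theta,\cU(\theta))$ is good. Lemma~\ref{lem:basic} completes the inductive step.

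Lemma~\ref{lem:stable} now shows that $(\theta,\R^d)$ is good for every $\theta$, with some constant $\epsilon_\theta$. Cover the shell $1\le|x|\le2$ by finitely many balls $B(r\theta,r\epsilon_\theta)$ and apply \eqref{eqn:shift} with $T=0$.
\end{proof}

\subsection{The propagation along orbits}

\begin{proof}[Proof of Lemma \ref{lem:elem}]
(i) Suppose $(\theta,E)$ is good with constant $\epsilon$. If $|\theta'-\theta|<\epsilon/2$ and the orthogonal projections onto $E$ and $E'$ differ by less than $\epsilon/2$, then $(\theta',E')$ is good with constant $\epsilon/2$.

(ii) Let $D$ be $\epsilon$-flat along $E$, and let $E''$ be the orthogonal complement of $E'$ in $E$. Slice $D$ by the level sets of the orthogonal projection onto $E''$. For $x,y$ in one slice, $\operatorname{dist}(x-y,E')=\operatorname{dist}(x-y,E)$, so each slice is $\epsilon$-flat along $E'$. The orthogonal projection onto $E$ is $2$-bi-Lipschitz on $D$. Fubini's theorem in $E$ therefore bounds the integral over $D$ by a constant times the supremum of the integrals over the slices.

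(iii) For $x,y\in B(\theta,\epsilon)$ we have $F_0(x)-F_0(y)=D\Phi(\theta)(x-y)+O(\epsilon|x-y|)$. Thus $F_0/|\Phi(\theta)|$ is uniformly bi-Lipschitz on this ball when $\epsilon$ is small. It sends a subset which is $\epsilon$-flat along $E$ to a subset of $B(\phi\theta,C\epsilon)$ which is $C\epsilon$-flat along $A(\theta)E$. Now use \eqref{eqn:shift} with $T=1$ and $r=|\Phi(\theta)|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
By Lemma~\ref{lem:elem}(ii), we may assume that $E\oplus\cN(\theta)=\R^d$. Take $\xi\in\Lambda_j$ with $|\phi^k\theta-\phi^k\xi|\to0$. By Lemma~\ref{lem:elem}(iii), we may pass to a late iterate. We can then assume that $\|A(\phi^k\theta)-A(\phi^k\xi)\|$ is small enough for Lemma~\ref{lem:cone} to apply for every $k\ge0$. For $v\in E_1:=\cU(\xi)$, the vectors $v_k=A_{kt_0}(\theta)v$ therefore satisfy
\[
|v_{k-l}|\le C2^{-l}|v_k|,\qquad0\le l\le k .
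\]
Let $(\xi',E')$ be a limit point of $(\phi^k\theta,A_{kt_0}(\theta)E_1)$. Then $\xi'\in\Lambda_j$, and the inequality gives $E'\subset\cU(\xi')$. Both spaces have dimension $u_j$, so they are equal.

The same inequality shows that $E_1\cap\cN(\theta)=\{0\}$. Hence $E$ is the graph of a linear map $E_1\to\cN(\theta)$. The cocycle is bounded on $\cN(\theta)$ and expands $E_1$, so the good pair $(\xi',\cU(\xi'))$ is also a limit point of $(\phi^k\theta,A_{kt_0}(\theta)E)$. Parts (i) and (iii) of Lemma~\ref{lem:elem} finish the proof.
\end{proof}

\subsection{The estimate near a basic set}
Write $\Lambda=\Lambda_i$ and $u=u_i$, and define on $\Lambda$
\[
\psi(\xi)=\gamma\log|\Phi(\xi)|-\log|\det(A(\xi)|_{\cU})| .
\]
The projection $\cU\to E^u$ conjugates $A$ to $D\phi$. Hence the Birkhoff sums of $\psi$ differ from the corresponding integrals of $\gamma f-J$ by a bounded amount, and the pressure of $\psi$ for $\phi|_\Lambda$ is less than $-4a$.

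Given a $\delta$-sequence and points $\xi_0,\dots,\xi_T\in\Lambda$, call a non-empty Borel set $D\subset\{\frac12\le|x|\le2\}$ a \emph{tube} along $(\xi_k)$ if
\[
D-D\subset\cK(\xi_0)\qquad\text{and}\qquad|\hat x_k-\xi_k|\le\delta\quad\text{for all }x\in D,\ 0\le k\le T .
\]
Non-empty Borel subsets of tubes are tubes. In each tube we select a base point $\bar x$ and put $r_k=|\bar x_k|$ and $D_k=\{x_k/r_k:x\in D\}$.

\begin{lemma}\label{lem:tube}
If $\delta$ is small, every tube has the following properties, with $C$ independent of $\delta$, $T$, $\FF$ and the tube.
\begin{enumerate}[(a)]
\item $D_k\subset B(\xi_k,C\delta)$ and $\cH^u(D_k)\le C$ for $k\le T$.
\item For $x,y\in D$, the chords $v_k=(x_k-y_k)/r_k$ satisfy $|v_{T-l}|\le C2^{-l}|v_T|$ for $l\le T$.
\item For every Borel function $H\ge0$,
\[
r_T^\gamma\int_DH(x_T/r_T)\,d\cH^u(x)\le C\exp\Big(aT+\sum_{k<T}\psi(\xi_k)\Big)\int_{D_T}H\,d\cH^u .
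\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:tube}]
Suppose that $D_k-D_k\subset\cK(\xi_k)$, as is true for $k=0$. Let $p\in D_k$, and let $\bar p$ be the unit vector $\bar x_k/r_k$. Since $\pi_{\xi_k}\xi_k=0$,
\[
|p-\bar p|\le2|\pi_{\xi_k}(p-\bar p)|\le C\delta(|p|+1)\le C\delta(2+|p-\bar p|).
\]
Thus $D_k\subset B(\xi_k,C\delta)$, with a constant which does not depend on $k$. If $k<T$, it follows that $r_{k+1}/r_k=|\Phi(\xi_k)|+O(\delta)$ and $|\xi_{k+1}-\phi\xi_k|=O(\delta)$. The mean value theorem gives $v_{k+1}=A(\xi_k)v_k+O(\delta|v_k|)$. By Lemma~\ref{lem:cone}, $v_{k+1}\in\cK(\xi_{k+1})$ and $|\pi_{\xi_{k+1}}v_{k+1}|\ge2|\pi_{\xi_k}v_k|$. So the cone condition holds for all $k\le T$, and $\pi_{\xi_k}$ is uniformly bi-Lipschitz on $D_k$. This proves (a) and (b).

Next consider the bijection $\pi_{\xi_k}D_k\to\pi_{\xi_{k+1}}D_{k+1}$ induced by $F_k$. By Lemma~\ref{lem:cone}, it is the composition of $L$ with a map whose inverse is $(1+o(1))$-Lipschitz. For small $\delta$, it therefore multiplies the $u$-dimensional Lebesgue measure of each Borel subset by at least
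\[
(1-o(1))\,|\det(A(\xi_k)|_{\cU})|\ge(r_{k+1}/r_k)^\gamma e^{-\psi(\xi_k)-a}.
\]
Multiplying over $k<T$, and using the bi-Lipschitz bounds only at $k=0$ and $k=T$, we obtain (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Fix $\delta$ so small that Lemma~\ref{lem:tube} holds with $C\delta\le\frac14$. We also require that the chords of any set which is $\delta$-flat along $\cU(\xi)$ belong to $\cK(\xi')$ whenever $\xi,\xi'\in\Lambda$ and $|\xi-\xi'|\le3\delta$.

\emph{Step 1: Counting tubes.}
By the pressure bound, there are $N\ge1$ and a finite set $Z\subset\Lambda$ such that
\[
\sum_{\zeta\in Z}\exp\Big(\sum_{k<N}\psi(\phi^k\zeta)\Big)\le e^{-3aN},
\]
and such that every orbit in $\Lambda$ stays within $\delta/2$ of the orbit of some $\zeta\in Z$ for $0\le k\le N$. Indeed, a maximal separated set has both properties when $N$ is large. By continuity, we can choose $\epsilon_0\le\delta$ and a compact neighborhood $V\subset\Sp$ of $\Lambda$, disjoint from the other basic sets, with the following property. For every $\epsilon_0$-sequence and every $x$ with $\hat x_0\in V$, some $\zeta\in Z$ satisfies $|\hat x_k-\phi^k\zeta|\le\delta$ for $0\le k\le N$. Decrease $\epsilon_0$ so that $\hat x_0\in V$ whenever $\operatorname{dist}(x,\Lambda)\le\epsilon_0$.

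Let $\epsilon\le\epsilon_0$ and $\xi\in\Lambda$. Let $\FF$ be an $\epsilon$-sequence, and let $D\subset B(\xi,\epsilon)$ be $\epsilon$-flat along $\cU(\xi)$. Put $\tau(x)=\inf\{k:\hat x_k\notin V\}\ge1$. For $T\ge1$, apply the property above at those times $0,N,2N,\dots$ which are smaller than $T$. This partitions $D\cap\{\tau\ge T\}$ into tubes of length $T$ indexed by words in $Z^{\lceil T/N\rceil}$. The sequence $(\xi_k)$ of a word is the concatenation of the corresponding orbit segments. Hence, with $C$ now depending on $N$,
\begin{equation}\label{eqn:count}
\sum_{\text{words}}\exp\Big(\sum_{k<T}\psi(\xi_k)\Big)\le Ce^{-3aT}.
\end{equation}
Lemma~\ref{lem:tube} with $H=|\cdot|^\gamma$ gives
\begin{equation}\label{eqn:before}
\int_{D\cap\{\tau\ge T\}}e^{aT}|x_T|^\gamma\,d\cH^u\le Ce^{-aT},
\end{equation}
and this bound is trivial for $T=0$.

\emph{Step 2: Leaving $V$.}
We claim that there is $\kappa\in(0,\epsilon_0]$ such that, for all data as above with $\epsilon\le\kappa$, every tube $D'\subset D\cap\{\tau=T\}$ of length $T$ with $\operatorname{diam}D'_T\le\kappa$ satisfies
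\begin{equation}\label{eqn:exit}
\int_{D'_T}G_{\FF^{T,r_T}}\,d\cH^u\le1/\kappa .
\end{equation}
If not, take counterexamples along a sequence $\kappa\to0$. The initial points approach the invariant set $\Lambda$ and $\epsilon\to0$, so $T\to\infty$. Along a subsequence, $\bar x_T/r_T$ converges to some $\theta$ outside the interior of $V$. For each $l\ge1$, we then have $\bar x_{T-l}/r_{T-l}\to\phi^{-l}\theta$, and this limit lies in $V$. Thus $\theta\in W^u(\Lambda)\setminus\Lambda$. In particular $\dim\cU(\theta)=u$, and $(\theta,\cU(\theta))$ is good with some constant $\epsilon_\theta$.

By Lemma~\ref{lem:tube}(b), for each fixed $l$ the sets $D'_{T-l}$ shrink to the point $\phi^{-l}\theta$. Suppose that normalized chords $v_T/|v_T|$ of $D'_T$ converge to $v$ along a further subsequence. The mean value theorem gives $v_{T-l}/|v_T|\to A_{-lt_0}(\theta)v$. By (b) again, $|A_{-lt_0}(\theta)v|\le C2^{-l}$ for all $l$, and so $v\in\cU(\theta)$. It follows that $D'_T$ is eventually contained in $B(\theta,\epsilon_\theta)$ and $\epsilon_\theta$-flat along $\cU(\theta)$. The integral in \eqref{eqn:exit} is then at most $1/\epsilon_\theta$, a contradiction.

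\emph{Step 3: Summation.}
Let $\epsilon\le\kappa$. Intersect each tube from Step 1 with $\{\tau=T\}$. By Lemma~\ref{lem:tube}(a), the result splits into at most $C\kappa^{-d}$ tubes to which \eqref{eqn:exit} applies; note that a change of base point alters $r_T$ by a factor of at most $2$. On each of these, apply Lemma~\ref{lem:tube}(c) with $H=G_{\FF^{T,r_T}}$. Together with \eqref{eqn:shift} and \eqref{eqn:count}, this yields
\[
\int_{D\cap\{\tau=T\}}\sum_{k\ge T}e^{ak}|x_k|^\gamma\,d\cH^u\le C\kappa^{-d-1}e^{-aT}.
\]
Summing this bound and \eqref{eqn:before} over $T$ gives $\int_DG_\FF\,d\cH^u\le C\kappa^{-d-1}$. The right-hand side is at most $1/\epsilon$ once $\epsilon$ is small.
\end{proof}

\section{Checking the global moment bounds}\label{sec:moments}

\subsection{The stochastic flow as a perturbation}
Let $\Psi_{k,t}$ be the flow of \eqref{eqn:Y} from time $kt_0$ to time $kt_0+t$, and set $\Psi_k=\Psi_{k,t_0}$. Given $R_0\ge1$, let $\varrho_k$ be the smallest number $2^j\ge R_0$ such that
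\begin{equation}\label{eqn:close}
\sup_{t\le t_0}|\Psi_{k,t}(y)-\Phi_t(y)|\le|y|^{1-\alpha/2},\qquad\|D\Psi_k(y)-D\Phi(y)\|\le|y|^{-\alpha/2}\qquad\text{for all }|y|\ge2^j .
\end{equation}
The pairs $(\Psi_k,\varrho_k)$ are independent and identically distributed.

\begin{lemma}\label{lem:flow}
All moments of $\varrho_0$ are finite.
\end{lemma}

\begin{lemma}\label{lem:kernel}
Let $q_t(x,y)$ be the transition density of $Y$. For each $N$ there are $M',C$ such that $q_{t_0}(x,y)\le C(1+|x|)^{M'}(1+|y|)^{-N}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
The flow $R^{-1}\Psi_{0,t}(R\,\cdot)$ has coefficients $R^{-1}\tilde b(R\,\cdot)$ and $R^{-1}\tilde\sigma(R\,\cdot)$. Take a smooth cutoff, compactly supported in $\R^d\setminus\{0\}$, which equals $1$ near $\{\Phi_t(y):1\le|y|\le2,\ 0\le t\le t_0\}$. Multiply both coefficients by it, and call the resulting flow $\Psi^R_t$. By Assumption~\ref{ass:coef}, the new coefficients differ from the cut-off versions of $|y|^{-n}b_0(y)$ and $0$ by $O(R^{-\alpha})$ in $C^3(\R^d)$.

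Apply the Burkholder--Davis--Gundy and Gronwall inequalities to the equations for the flow and its first two derivatives. For each $p\ge2$, they give
\[
\sup_{1\le|y|\le2}\E\sup_{t\le t_0}|D^j(\Psi^R_t-\Phi_t)(y)|^p\le C_pR^{-p\alpha},\qquad j=0,1,2 .
\]
For $p>d$, the embedding $W^{2,p}\subset C^1$ gives the same bound for the $p$-th moment of $\sup_{t\le t_0}\|\Psi^R_t-\Phi_t\|_{C^1}$, the norm being taken on the shell $1\le|y|\le2$. This quantity is therefore at most $(2R)^{-\alpha/2}$ outside an event of probability $C_pR^{-p\alpha/2}$. When this bound holds and $R$ is large, no trajectory from the shell feels the cutoff, so the inequalities in \eqref{eqn:close} hold for $R\le|y|\le2R$. Summing over dyadic $R$ gives $\PP[\varrho_0>R]\le C_pR^{-p\alpha/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Fix $y$, and put $S=(\tilde\sigma\tilde\sigma^T(y))^{1/2}$ and $\epsilon=c(1+|y|)^{-K}$. The coefficients of \eqref{eqn:Y}, their derivatives and $(\tilde\sigma\tilde\sigma^T)^{-1}$ are all polynomially bounded. Hence, for $K$ large and $c$ small, the function
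\[
(s,\zeta)\mapsto q_{t_0+\epsilon^2s}(x,y+\epsilon S\zeta)
\]
solves on $[-1,0]\times B(0,1)$ a parabolic equation whose ellipticity constants and $C^1$ coefficient bounds do not depend on $x$ or $y$. The local maximum estimate \cite[Chapter VI]{Lie} bounds the value of a non-negative solution at $(0,0)$ by a constant times its integral over this cylinder. Thus, for some $K'$,
\[
q_{t_0}(x,y)\le C(1+|y|)^{K'}\sup_{t\le t_0}\PP_x[|Y_t-y|\le1].
\]
Since the coefficients grow at most linearly, $\E_x(1+|Y_t|)^{M'}\le C(1+|x|)^{M'}$ for $t\le t_0$. Take $M'=K'+N$ and use Markov's inequality.
\end{proof}

\subsection{The moments of the time-changed process}

\begin{proposition}\label{prop:moment}
Suppose $\lambda_*<0$ and $0<\gamma<\gamma_*$. There are $a,M',C>0$ such that, for all $x\in\R^d$ and all integers $T\ge1$,
\[
\E_x|Y_{Tt_0}|^\gamma\le C+C(1+|x|)^{M'}e^{-aT}.
\]
\end{proposition}

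\begin{proof}[Proof of Proposition \ref{prop:moment}]
By Lemma~\ref{lem:pressure}, Proposition~\ref{prop:volume} holds for some $a,\eta>0$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=0$ on $[0,1]$, $\chi=1$ on $[2,\infty)$ and $|\chi'|\le2$. Define
\[
F_k(y)=\Phi(y)+\chi(|y|/\varrho_k)\,(\Psi_k(y)-\Phi(y)).
\]
By \eqref{eqn:close}, for $R_0$ large these i.i.d.\ maps form a $5R_0^{-\alpha/2}$-sequence, and hence an $\eta$-sequence. Put $m_l(y)=\E|F_{l-1}\circ\dots\circ F_0(y)|^\gamma$. Proposition~\ref{prop:volume} and scaling give $\int_{R\le|y|\le2R}m_l\,dy\le CR^{d+\gamma}e^{-al}$ for every $R>0$. Summing over dyadic shells and using Lemma~\ref{lem:kernel} with $N=d+\gamma+1$, we find
\begin{equation}\label{eqn:ml}
\E_x\,m_l(Y_{t_0})\le C(1+|x|)^{M'}e^{-al}.
\end{equation}

Write $y_k=Y_{kt_0}$, and call the index $k$ \emph{low} if $|y_k|<2\varrho_k$. If $k$ is not low, then $y_{k+1}=F_k(y_k)$. If $k$ is low, then $|y_{k+1}|\le C\varrho_k$. Indeed, $\Psi_k$ is an open map, so the maximum of $|\Psi_k|$ over $|y|\le2\varrho_k$ is attained on the boundary, where \eqref{eqn:close} applies.

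Now split $\E_x|y_T|^\gamma$ according to the last low index $k<T$. If there is none, then $y_T=F_{T-1}\circ\dots\circ F_1(y_1)$, and the contribution is bounded by \eqref{eqn:ml} with $l=T-1$. The case $k=T-1$ contributes at most $C\E\varrho_0^\gamma$. If $k\le T-2$, then $y_T=F_{T-1}\circ\dots\circ F_{k+2}(y_{k+2})$. These maps are independent of the past at time $(k+2)t_0$, and whether $k$ is low is known at time $(k+1)t_0$. By \eqref{eqn:ml}, the contribution is at most
\[
\E_x\big[1_{\{k\text{ is low}\}}\,m_{T-k-2}(y_{k+2})\big]\le C\,\E(1+C\varrho_0)^{M'}e^{-a(T-k-2)}.
\]
By Lemma~\ref{lem:flow}, the sum over $k$ is bounded independently of $x$ and $T$.
\end{proof}

\subsection{Undoing the time change}

\begin{proof}[Proof of Theorem \ref{thm:main}(a), apart from the divergence of moments]
Fix $\gamma\in(0,\gamma_*)$ and let $T(y)=1+\lceil a^{-1}M'\log(1+|y|)\rceil$. Set $Z_0=Y_0$, and let $Z_{j+1}$ be the position of $Y$ after a further time $T(Z_j)t_0$. By Proposition~\ref{prop:moment}, the conditional expectation of $|Z_{j+1}|^\gamma$ given the past is bounded by a constant. The same is then true of $T(Z_{j+1})$. Moreover, $Z_{j+1}$ falls in a fixed ball $K=\{|y|\le2^{j_0}\}$, $j_0\ge1$, with conditional probability at least $\frac12$. The mean time for $Y$ to hit $K$ from $y$ is therefore at most
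\[
t_0T(y)+C\sum_{j\ge1}2^{-(j-1)}\le C\log(2+|y|).
\]
Hence $Y$ has a unique stationary probability measure $\tilde\mu$, and $\int|y|^\gamma d\tilde\mu<\infty$ by Fatou's lemma. By the ergodic theorem, the integral \eqref{eqn:life} is almost surely infinite, so $X$ does not explode.

Let $s_j$ be the time at which $Y$ first hits $\{|y|\le2^j\}$. The mean time for $X$ to hit $K$ from $x$ is
\[
\sum_{j\ge j_0}\E_x\int_{s_{j+1}}^{s_j}|Y_t|^{-n}\,dt\le C\sum_{j\ge j_0}(j+1)2^{-jn},
\]
which is bounded uniformly in $x$. Thus $X$ has a unique stationary probability measure $\mu$, with a smooth positive density. Also, for some $t_1$, the process $X$ hits $K$ before time $t_1$ with probability at least $\frac12$ from every point. Its transition density is bounded below on $[1,t_1+1]\times K\times K$. Doeblin's condition therefore holds at time $t_1+1$, and uniform exponential convergence follows.

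Finally, comparing time averages of $X$ and $Y$ gives
\begin{equation}\label{eqn:mu}
d\mu=c\,w^{-n}\,d\tilde\mu .
\end{equation}
So $\mu$ has finite moments of every order $\beta<n+\gamma_*$.
\end{proof}

\section{Optimality}\label{sec:opt}

It remains to prove that the critical moment diverges, and that $\lambda_*>0$ forces explosion. In both cases there is an equilibrium measure of zero pressure along whose typical orbits the radius grows exponentially. The errors in \eqref{eqn:close} are summable along such orbits, so volumes can be estimated up to constants and no exponential factor is lost.

\begin{proposition}\label{prop:lower}
Suppose that $\gamma\ge0$, $\cP_i(\gamma)=0$ and $\nu_{i,\gamma}(f)>0$. There are a compact set $K$ and $c>0$ such that, for all integers $T\ge1$,
\[
\int_K\E_y\big[\,|Y_{Tt_0}|^\gamma\,;\ |Y_t|\ge ce^{ct}\text{ for all }t\le Tt_0\,\big]\,dy\ge c .
\]
\end{proposition}

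Before proving this, we use it to finish the main theorem.

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
Suppose $\lambda_*<0$ and $\gamma_*<\infty$. By Lemma~\ref{lem:pressure}, the proposition applies with $\gamma=\gamma_*$. The density of $\tilde\mu$ is bounded below on $K$, so stationarity gives
\[
\int_{|y|\ge ce^{cTt_0}}|y|^{\gamma_*}\,d\tilde\mu\ge c'>0\qquad\text{for all }T .
\]
Hence $\int|y|^{\gamma_*}d\tilde\mu=\infty$, and \eqref{eqn:mu} completes part (a).

If $\lambda_*>0$, apply the proposition with $\gamma=0$ to an attractor with $\nu_i(f)>0$, and let $T\to\infty$. From a set of initial points of positive Lebesgue measure, there is positive probability that $|Y_t|\ge ce^{ct}$ for all $t$. In that event \eqref{eqn:life} is finite. Since $q_{t_0}>0$, part (b) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Write $\Lambda=\Lambda_i$ and $\nu=\nu_{i,\gamma}$. By Birkhoff's theorem, there is $c_1>0$ for which the closed set
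\[
\Gamma=\{\xi\in\Lambda:|\Phi^k(\xi)|\ge c_1e^{c_1k}\text{ for all }k\ge0\}
\]
has $\nu(\Gamma)>0$. Put $\lambda=\max(\frac12,e^{-c_1\alpha/2})$. We will first choose $\delta$ small and then $R$ large, both independently of $\xi\in\Gamma$ and $T$. For $\xi\in\Gamma$, set $\xi_k=\phi^k\xi$ and $r_k=R|\Phi^k(\xi)|$. When $R$ is large, $\eta_k:=r_k^{-\alpha/2}\le\delta^2\lambda^k$. By Lemma~\ref{lem:flow}, the event
\[
\Omega_0=\{\varrho_k\le\tfrac12c_1Re^{c_1k}\text{ for all }k\ge0\}
\]
also has probability at least $\frac12$ when $R$ is large. We argue pathwise on $\Omega_0$, where the inequalities in \eqref{eqn:close} hold for $|y|\ge r_k/2$.

\emph{Step 1: Coordinates.}
For $s=(s^1,s^2)\in\R^2$, $p\in E^u(\xi_k)$ and $q\in E^s(\xi_k)$, define
\[
\Xi_k(s,p,q)=r_ke^{s^1}\Phi_{s^2}(\xi_k+p+q).
\]
If $\Lambda$ is an equilibrium, omit $s^2$. The maps $\Xi_k/r_k$ are diffeomorphisms on a ball of fixed radius, with uniform $C^2$ bounds on them and on their inverses. Since $\Phi$ commutes with dilations and with $\Phi_{s^2}$, the map $\Theta_k=\Xi_{k+1}^{-1}\circ\Phi\circ\Xi_k$ satisfies
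\[
\Theta_k(s,p,q)=(s,0,0)+\Theta_k(0,p,q),\qquad\Theta_k(0)=0 .
\]
Let $L_k=D\phi(\xi_k)$. By \eqref{eqn:cocycle} and \eqref{eqn:close}, the recursion $y_{k+1}=\Psi_k(y_k)$ reads in these coordinates
\begin{equation}\label{eqn:rec}
s_{k+1}=s_k+\mathsf S_k,\qquad p_{k+1}=L_kp_k+\mathsf P_k,\qquad q_{k+1}=L_kq_k+\mathsf Q_k .
\end{equation}
Here $\mathsf S_k,\mathsf P_k,\mathsf Q_k$ are $C^1$ functions of $(s_k,p_k,q_k)$. With $m=|p_k|+|q_k|$, they obey
\begin{gather*}
|\mathsf S_k|\le C_1(m+\eta_k),\qquad\|\partial_s\mathsf S_k\|\le C_1\eta_k,\qquad\|D\mathsf S_k\|\le C_1,\\
|\mathsf P_k|+|\mathsf Q_k|\le C_1(m^2+\eta_k),\qquad\|D\mathsf P_k\|+\|D\mathsf Q_k\|\le C_1(m+\eta_k).
\end{gather*}

\emph{Step 2: A boundary-value problem.}
Let $\omega_k=\lambda^k+\lambda^{T-k}$ and $C_2=1+10C_1/(1-\lambda)$. Call a sequence $(s_k,p_k,q_k)_{0\le k\le T}$ \emph{admissible} if $|s_k|\le C_2\delta$ and $|p_k|,|q_k|\le2\delta\omega_k$ for all $k$. Along such a sequence, $|\mathsf S_k|\le5C_1\delta\omega_k$ and $|\mathsf P_k|+|\mathsf Q_k|\le C\delta^2\omega_k$.

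Fix $s^*$, $q^*$ and $p^*$ of norm at most $\delta$. From an admissible sequence, define a new one by $s'_0=s^*$, $q'_0=q^*$, $p'_T=p^*$ and
\[
s'_{k+1}=s'_k+\mathsf S_k,\qquad q'_{k+1}=L_kq'_k+\mathsf Q_k,\qquad p'_k=L_k^{-1}(p'_{k+1}-\mathsf P_k),
\]
with $\mathsf S_k,\mathsf P_k,\mathsf Q_k$ evaluated on the old sequence. Since $\sum_k\omega_k\le2/(1-\lambda)$, we have $|s'_k|\le C_2\delta$. Since $\omega_k\le2\omega_{k\pm1}$, \eqref{eqn:t0} and induction, forward for $q'$ and backward for $p'$, give $|p'_k|,|q'_k|\le2\delta\omega_k$ when $\delta$ is small. So the new sequence is admissible. By Brouwer's theorem, \eqref{eqn:rec} has an admissible solution with $s_0=s^*$, $q_0=q^*$ and $p_T=p^*$.

\emph{Step 3: The volume of the admissible initial points.}
Keep $(s_0,q_0)$ fixed, and differentiate \eqref{eqn:rec} with respect to $p_0$ along an admissible solution. We claim that the variations satisfy $|\dot q_k|\le|\dot p_k|$ and $|\dot s_k|\le2C_1|\dot p_k|$. This holds for $k=0$. If it holds for $k$ and $\delta$ is small, then
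\[
|\dot p_{k+1}-L_k\dot p_k|\le C\delta\omega_k|\dot p_k|,\qquad|\dot p_{k+1}|\ge3|\dot p_k|,\qquad|\dot q_{k+1}|\le|\dot p_k|,\qquad|\dot s_{k+1}|\le6C_1|\dot p_k|,
\]
so it holds for $k+1$. The first of these inequalities gives
\[
\Big|\det\frac{\partial p_T}{\partial p_0}\Big|\le\prod_{k<T}(1+C\delta\omega_k)\,|\det(L_k|_{E^u})|\le C\exp\Big(\int_0^{Tt_0}J(\phi_t\xi)\,dt\Big).
\]
By Step 2, the endpoints $p_T$ of admissible solutions cover a ball of radius $\delta$. Apply the area formula, and then integrate over $|s_0|,|q_0|\le\delta$. (If $u_i=0$, there is no variable $p$ and Step 2 suffices.) We find that, for a constant $C_3$ independent of $\delta$, the set
\[
\mathcal T(\xi)=\{y_0:|y_k/r_k-\xi_k|\le C_3\delta\text{ for }0\le k\le T\}
\]
has Lebesgue measure at least $c\exp(-\int_0^{Tt_0}J(\phi_t\xi)\,dt)$. Here $c$ depends on $\delta$ and $R$, but not on $T$, $\xi$ or the sample in $\Omega_0$. Taking $C_3\delta\le\frac12$, we conclude that
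\begin{equation}\label{eqn:W}
\int_{\mathcal T(\xi)}|y_T|^\gamma\,dy_0\ge c\,W(\xi),\qquad W(\xi):=\exp\Big(\int_0^{Tt_0}(\gamma f-J)(\phi_t\xi)\,dt\Big).
\end{equation}

\emph{Step 4: Averaging over $\xi$.}
For fixed $y_0$, let $\Gamma(y_0)=\{\xi\in\Gamma:y_0\in\mathcal T(\xi)\}$. The orbits of any two of its points stay within $C\delta$ of each other up to time $Tt_0$. So \eqref{eqn:gibbs} gives $\nu(\Gamma(y_0))\le C\inf_{\Gamma(y_0)}W$, and hence $\int_{\Gamma(y_0)}W^{-1}d\nu\le C$. Let $\mathcal T=\bigcup_{\xi\in\Gamma}\mathcal T(\xi)$, which is a compact subset of $K=\{|y|\le2R\}$. By \eqref{eqn:W} and Fubini's theorem,
\[
c\,\nu(\Gamma)\le\int_\Gamma W(\xi)^{-1}\int_{\mathcal T(\xi)}|y_T|^\gamma\,dy_0\,d\nu(\xi)\le C\int_{\mathcal T}|y_T|^\gamma\,dy_0 .
\]
For $y_0\in\mathcal T$, we have $|y_k|\ge\frac12c_1Re^{c_1k}\ge\varrho_k$ for all $k\le T$. For $R$ large, \eqref{eqn:close} then gives $|Y_t|\ge ce^{ct}$ on $[0,Tt_0]$. Taking the expectation over $\Omega_0$ finishes the proof.
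\end{proof}

\section{The planar invariant density at infinity}\label{sec:density}

We now return to \eqref{eqn:planar} and write $z=re^{i\theta}$, $b_0=z^{n+1}$ and $\rho_0=r^{-2n-2}$. The field $\rho_0b_0=\bar z^{-(n+1)}$ is divergence free, so the ratio $U=\rho/\rho_0$ should be nearly constant along the orbits of $b_0$. All large orbits in the sector $|\theta|<\pi/n$ come from a neighborhood of the ray $\theta=0$, where the flow expands and hence flattens $U$. The proof follows this picture.

A direct computation gives $\mathscr L^*(\rho_0v)=\rho_0(\cA+V)v$, where
\[
\cA=\tfrac{\sigma^2}2\Delta+b^*\cdot\nabla,\qquad b^*=-b+\sigma^2\nabla\log\rho_0,\qquad V=\rho_0^{-1}\big(\tfrac{\sigma^2}2\Delta\rho_0-\operatorname{div}(\rho_0F)\big).
\]
Thus $(\cA+V)U=0$, and for $r\ge1$ we have $|V|\le C_4r^{n-1}$ and $|\nabla V|\le C_4r^{n-2}$.

\begin{proof}[Proof of Theorem \ref{thm:density}]
\emph{Step 1: The two-sided bound.}
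Since $b_0\cdot\nabla=r^{n+1}\cos(n\theta)\partial_r+r^n\sin(n\theta)\partial_\theta$, for large $r$ we have
\[
\cA(r^{-1}\cos n\theta)=r^{n-1}(\cos^2n\theta+n\sin^2n\theta)+O(r^{n-2})\ge\tfrac12r^{n-1}.
\]
Let $U_\pm=1\mp4C_4r^{-1}\cos n\theta$. There is then $r_0$ such that, for $r\ge r_0$,
\[
\tfrac12\le U_\pm\le2,\qquad(\cA+V)U_+\le0\le(\cA+V)U_- .
\]
We use the following consequence of optional stopping twice. If a diffusion hits the disc $\{r\le r_0\}$ almost surely from a point $z$ outside it, and $v>0$ is superharmonic for this diffusion on $\{r\ge r_0\}$, then $v(z)\ge\min_{r=r_0}v$.

The time reversal of the stationary process has generator $v\mapsto\rho^{-1}\mathscr L^*(\rho v)$. It is stationary and ergodic, so it hits the disc from almost every point. The function $U_+/U=\rho_0U_+/\rho$ is superharmonic for it. Hence $U\le C$ almost everywhere on $\{r\ge r_0\}$, and everywhere by continuity.

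The lower bound is due to \cite{HM2}; we include a short version of the argument. The function $v=U/U_-$ satisfies
\[
\cA v+\sigma^2\nabla\log U_-\cdot\nabla v=-vU_-^{-1}(\cA+V)U_-\le0 .
\]
Extend the drift on the left smoothly into the disc. Its leading term is $-z^{n+1}$, so the associated diffusion is recurrent by Theorem~\ref{thm:main} and Remark~\ref{rem:plane}. Hence $U\ge c$ on $\{r\ge r_0\}$.

\emph{Step 2: Convergence near the outgoing ray.}
Let $Q=|\nabla U|^2$. Since $U$ is bounded, interior estimates on discs of radius $r^{-n-1}$ give $Q\le Cr^{2n+2}$ for large $r$. Differentiating the equation for $U$ yields
\[
\cA Q\ge-2\nabla U\cdot(Db^*)\nabla U-2VQ-2U\nabla V\cdot\nabla U\ge\big(2(n+1)r^n\cos n\theta-Cr^{n-1}\big)Q-Cr^{n-2}\sqrt Q .
\]
Choose $\vartheta>0$ with $(3n+2)\vartheta<\frac\pi2$ and $2(n+1)\cos(3n\vartheta)\ge\frac{15}4$. Let $\mathcal S=\{r\ge r_1,\ |\theta|\le3\vartheta\}$ with $r_1$ large, and set $\cB=\cA-\frac72r^n$. Young's inequality and direct computation show that on $\mathcal S$
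\[
\cB Q\ge-Cr^{n-4},\qquad\cB r^{-3}\le-\tfrac14r^{n-3},\qquad\cB r^{2n+3}\le0 .
\]

To control the sides of $\mathcal S$, let $e_\pm=\exp(r\sin(\pm\theta-2\vartheta))$. The exponents are linear functions on $\R^2$, so
\[
\cB e_\pm=\big(-r^{n+1}\sin(\pm(n+1)\theta-2\vartheta)+O(r^n)\big)e_\pm .
\]
Where $\pm\theta\ge\frac32\vartheta$, the sine here is at least $\sin\vartheta$, and so $\cB e_\pm\le0$. In the rest of $\mathcal S$, we have $e_\pm\le e^{-r\sin(\vartheta/2)}$. Thus $\cB e_\pm\le r^{n-4}$ on all of $\mathcal S$ when $r_1$ is large. On the side $\pm\theta=3\vartheta$, we have $e_\pm=e^{r\sin\vartheta}\ge Q$.

For one large constant $C_5$ and every $\epsilon>0$, the function
\[
\bar Q=C_5r^{-3}+e_++e_-+\epsilon r^{2n+3}
\]
therefore satisfies $\cB\bar Q\le\cB Q$ in $\mathcal S$. It also dominates $Q$ on $\partial\mathcal S$ and near infinity. By the maximum principle, $Q\le\bar Q$ in $\mathcal S$. Letting $\epsilon\to0$, we obtain
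\[
|\nabla U|\le Cr^{-3/2}\qquad\text{for }r\ge r_1,\ |\theta|\le\vartheta .
\]
Integrating along the ray $\theta=0$ and then along circular arcs, we see that $U=\ell_0+O(r^{-1/2})$ in this sector for some constant $\ell_0$. By Step 1, $\ell_0>0$.

\emph{Step 3: The rest of the sector.}
The function $U_R(\zeta)=U(R\zeta)$ solves
\[
\tfrac{\sigma^2}2R^{-n-2}\Delta U_R+R^{-n-1}b^*(R\zeta)\cdot\nabla U_R+R^{-n}V(R\zeta)U_R=0 .
\]
As $R\to\infty$, the drift tends to $-\zeta^{n+1}$ and the other two coefficients tend to $0$, locally uniformly on $\C\setminus\{0\}$. The orbit of the limiting drift from $e^{i\theta}$ satisfies $\zeta_t^{-n}=e^{-in\theta}+nt$.

Fix $\theta_1<\pi/n$. There is a time $t_1$ at which all of these orbits with $|\theta|\le\theta_1$ lie in $\{|\arg\zeta|\le\vartheta/2\}$. Until then, they remain in a compact subset of some open annulus $\{c<|\zeta|<C\}$. Represent $U_R(e^{i\theta})$ by the Feynman--Kac formula, stopped at time $t_1$ or on leaving the annulus. By Gronwall's inequality, the diffusion in this formula converges in probability to the orbit, uniformly in $|\theta|\le\theta_1$. Since $U_R$ is uniformly bounded, Step 2 gives $U_R(e^{i\theta})\to\ell_0$ uniformly for such $\theta$.

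Rotation by $2\pi k/n$ preserves the form of \eqref{eqn:planar}, so the same argument produces each $\ell_k$. The last assertion of the theorem follows by dominated convergence from
\[
R^{2n}\mu(|z|>R)=\int_1^\infty\!\!\int_0^{2\pi}U(Rre^{i\theta})\,r^{-2n-1}\,d\theta\,dr .\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:concl}

Under Assumptions \ref{ass:coef} and \ref{ass:hyp}, and away from $\lambda_*=0$, both stability and the critical moment are determined by the leading-order drift. The lower-order terms and the form of the noise do not enter. By Remark~\ref{rem:sharp}, no such statement holds when $\lambda_*=0$.

Several questions are not settled here. Transversality entered only through \eqref{eqn:transv}. Without it, a trajectory may leave one basic set already aligned with the stable manifold of the next, and we expect that the critical moment can then depend on the lower-order terms. Ellipticity was used for Lemma~\ref{lem:kernel} and for the positivity of densities, which suggests an extension to suitable hypoelliptic noise. In Theorem~\ref{thm:main}(b), we have not shown that explosion is almost sure. Finally, for \eqref{eqn:planar} we have not described the density on the incoming rays which separate the sectors, nor have we proved the law for the spacing of large excursions predicted in \cite{HM1}.

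\end{document}
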